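\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}{Remark}[section]
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cnt}{\mathrm{count}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\siz}{\mathrm{size}}

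\begin{document}
\title{\textbf{Optimal Admission Control for Workload with Heavy Tails and the Fractional Brownian Control Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The workload generated by many heavy-tailed sessions is close to a fractional Brownian motion, and control problems driven by this process have been proposed as formal approximations for the control of such traffic. We study when the approximation is correct. For infinite source Poisson input, throughout the fast growth regime, we prove that the minimal long-run average cost over all nonanticipating policies converges to the value of a control problem driven by fractional Brownian motion, and we construct asymptotically optimal policies. The theorem allows convex costs. It covers the tracking of a linear trajectory, as well as joint admission and scheduling control of open multiclass fluid networks. The filtration of the limit problem is not determined by the limit of the workload. If the controller sees all arrivals and departures without labels, and session lengths have a regularly varying density, it is the natural filtration of the fractional Brownian motion. If the controller sees the ages of the sessions, or if the lengths are integer valued, it is strictly larger, and the formal approximation can give the wrong value. For quadratic costs the limiting values are found explicitly. All of them lie strictly below the cost of every fractional Ornstein-Uhlenbeck control.\\

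\noi {\bf AMS 2020 subject classifications:} 60G22, 60G55, 60K25, 90B15, 93E20.

\noi {\bf Keywords:} Poisson random measures, heavy tails, fractional Brownian motion, admission control, heavy traffic, asymptotic optimality, ergodic control, partial observation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is the admission control model of Budhiraja, Pipiras and Song \cite{BPS}, which builds on the workload model of Kurtz \cite{K}. Sessions arrive at a station, and each brings work at unit rate for as long as it is active. Their lengths are independent copies of a random variable $\tau>0$ with tail $\bar F(r)=\PP(\tau>r)$ and mean $m$. In the $n$th system time is measured in units of $n$, so that sessions have length $\tau/n$, and the nominal arrival rate is $\lambda_n$. If $N_n(t)$ is the number of active sessions, the centered and scaled cumulative workload is
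\begin{equation}\label{eq:Y0}
Y_n(t)=\frac1{\sigma_n}\int_0^t(N_n(s)-\rho_n)\,ds,\qquad \rho_n=\frac{\lambda_nm}{n},\qquad \sigma_n^2=\lambda_n\bar F(n).
\end{equation}
The next assumption is in force in all that follows.

\begin{assumption}\label{ass:tail}
The tail $\bar F$ is regularly varying at infinity with index $-\gamma$, where $\gamma\in(1,2)$, and $\sigma_n\to\infty$.
\end{assumption}

This is the fast growth regime. Without control, $Y_n$ converges in this regime to a fractional Brownian motion with Hurst parameter $H=(3-\gamma)/2$; see \cite{KT,K,MRRS}. The paper \cite{BPS} takes $\bar F(r)=(1+\theta r)^{-\gamma}$ and $\lambda_n$ a power of $n$ in a certain range, and lets the arrival intensity decrease with the excess of the workload over a linear trajectory. It obtains a Gaussian limit whose station average has bounded variance. When the trajectory has the nominal slope, this average approaches a fractional Ornstein-Uhlenbeck process as time tends to infinity. Thus feedback can stabilize long-range dependent traffic. The design question behind that work remains: what is the best performance that \emph{any} policy can achieve, and which policies achieve it?

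For light-tailed traffic such questions are answered by the Brownian control problems of Harrison \cite{Ha}; see also \cite{HV,Ku}. Convergence of the optimal discounted costs was proved for a broad family of networks by Budhiraja and Ghosh \cite{BG}. For heavy-tailed traffic, Ghosh, Roitershtein and Weerasinghe \cite{GRW} introduced a \emph{fractional Brownian control problem}. They considered constant controls and presented the problem as a formal approximation, leaving the queueing control problem aside. Adapted control of fractional Brownian motion has been studied for quadratic costs in \cite{DP,KLV}, and recently for proportional costs in \cite{Au}, with the fractional Brownian motion taken as given. We know of no result that identifies the value of such a problem, over adapted controls, as the limit of the optimal costs in a traffic model.

The obstacle is information. Brownian motion has independent increments, so that detailed knowledge of the past does not help to predict it. Long-range dependent traffic can be predicted, and the controller of the $n$th system sees far more than the limit of $Y_n$ retains. Even if it watches only the workload, it learns the exact time of every arrival and departure. Weak convergence of $Y_n$ does not say whether these data improve its predictions. We will see that the answer depends on the fine structure of the law of $\tau$.

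We consider three controllers. The first sees the \emph{count} of active sessions, the second also sees their \emph{ages}, and the third learns the \emph{size} of each session on admitting it. The use of ages to predict heavy-tailed traffic was proposed by Duffield and Whitt \cite{DW}. We also consider two control problems for $d$ stations. One is to track a linear trajectory, which is the aim in \cite{BPS}. The other is to control admissions and service in an open multiclass fluid network in heavy traffic.

Theorem \ref{thm:value} states that, in each case, the optimal long-run average cost converges to the value of a stationary control problem. The three limit problems are driven by the same fractional Brownian motion but have different filtrations. For the first controller the filtration is the natural one, provided that
\begin{equation}\label{eq:dens}
\tau\mbox{ has a density }F'\mbox{ with }\ rF'(r)/\bar F(r)\to\gamma\ \mbox{ as }r\to\infty .
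\end{equation}
This condition holds in \cite{BPS}. It cannot simply be dropped: rounding $\tau$ up to an integer leaves the limit of $Y_n$ unchanged, but can lower the limit of the optimal cost (Remark \ref{rem:lattice}). Theorem \ref{thm:lq} gives the three values for quadratic costs and measures how far the fractional Ornstein-Uhlenbeck process is from optimal.

The main step is Theorem \ref{thm:info}, which identifies what an arbitrary controller can know in the limit. Its proof rests on the following observation. Two overlapping sessions can exchange their end times without changing the count, and hence without changing any decision based on the count. In the limit these exchanges become translations of a Gaussian random measure, and we show that there are enough of them to remove all information not contained in the fractional Brownian motion. The exchange is the familiar move that preserves the margins of a contingency table \cite{DS}, and its use to obtain an integration by parts formula is in the spirit of Stein \cite{St}. Inference from unmatched arrivals and departures goes back to Brown \cite{Br}. A related Gaussian approximation for random matchings, without control or heavy tails, is in \cite{HLP}.

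Section \ref{sec:model} formulates the model and the results. Section \ref{sec:dec} separates the controlled workload into noise and drift, and Section \ref{sec:info} proves Theorem \ref{thm:info}. The lower and upper bounds in Theorem \ref{thm:value} occupy Sections \ref{sec:lower} and \ref{sec:upper}. Quadratic costs are treated in Section \ref{sec:lq}, and two lemmas are deferred to the Appendix.

Inequalities between vectors are coordinatewise, and $\one=(1,\dots,1)^T$. We write $[z]_K$ for the truncation of each coordinate of $z$ to $[-K,K]$, and $\|V\|_p=(\EE|V|^p)^{1/p}$. Spaces of continuous paths carry the local uniform topology. The letter $C$ stands for finite constants that do not depend on $n$, and $n$ is taken sufficiently large.

\section{Model Formulation and Main Results}\label{sec:model}

\subsection{Controlled System}

Fix a nonzero vector $\alpha\in\RR_+^d$ of relative arrival rates, and let $\cls=\{i:\alpha_i>0\}$. A session is a triple $x=(i,a,b)$ consisting of a station, a start time and an end time. The set of sessions is $\II=\cls\times\{(a,b)\in\RR^2:a<b\}$, and $dx$ denotes counting measure times Lebesgue measure on it. Put
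\[
\varepsilon_n=\frac{\sigma_n^2}{\rho_n}=\frac{n\bar F(n)}{m},\qquad \delta_n=\frac{\varepsilon_n}{\sigma_n},\qquad
\mu_n(\{i\}\times da\times db)=\alpha_i\,da\,\frac{\PP(a+\tau/n\in db)}{\bar F(n)} .
\]
Both $\varepsilon_n$ and $\delta_n$ tend to zero. Let $\xi_n$ be a Poisson random measure on $\II\times\RR_+$ with intensity $\sigma_n^2\mu_n(dx)\,dy$. Given an $\RR^d$-valued control $u$, a point $(i,a,b,y)$ of $\xi_n$ is \emph{admitted} if
\begin{equation}\label{eq:admit}
y\le 1+\delta_nu_i(a)/\alpha_i .
\end{equation}
Admitted sessions therefore arrive at station $i$ with intensity $\lambda_n(\alpha_i+\delta_nu_i(t))$. The points with $y\le1$, which are admitted when $u=0$, are called \emph{nominal}. Let $N_{n,i}(t)$ be the number of admitted sessions at station $i$ with $a\le t<b$, and let
\[
Y_n(t)=\frac1{\sigma_n}\int_0^t(N_n(s)-\rho_n\alpha)\,ds .
\]

The observation $\clo^I_t$ available at time $t$ depends on the information structure $I\in\{\cnt,\age,\siz\}$. It always includes a random seed $\zeta$, independent of $\xi_n$, and the marks $(i,a,y)$ of all points with $a<t$. It also includes
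\begin{itemize}
\item for $I=\cnt$, the path $(N_n(s))_{s<t}$;
\item for $I=\age$, the triples $(i,a,b\wedge t)$ of the admitted sessions with $a<t$;
\item for $I=\siz$, the triples $(i,a,b)$ of the admitted sessions with $a<t$.
\end{itemize}
An \emph{$I$-admission rule} specifies $u(t)$ as a measurable function of $(t,\clo_t^I)$. We require that $\alpha+\delta_nu\ge0$, that $u$ vanish before some deterministic time, and that $u$ be bounded on each bounded time interval by a constant, which may depend on $n$. Only finitely many points can then be admitted in a bounded interval, and the system is constructed by examining them in order. The process $u$ is predictable for the filtration generated by $\zeta$ and the points with $a\le t$.

In the two control problems below, $u(t)=0$ for $t\le0$, and $u$ takes values in a set $\UU$.

\medskip\noi{\bf Problem (T): tracking.} Here $\cls=\{1,\dots,d\}$ and $\UU=\RR^d$. An $I$-policy is an $I$-admission rule, and the state is $Z_n=Y_n$.

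\medskip\noi{\bf Problem (N): network control.} Here $\UU=\{u\le0:u_i=0\mbox{ for }i\notin\cls\}$. Thus the nominal sessions form the offered traffic, and each may be accepted or rejected. Work is stored in $d$ buffers, one for each station. A fraction $P_{ij}$ of the work served at buffer $i$ moves to buffer $j$, where $P$ is substochastic with zero diagonal and spectral radius less than one. Let $R=\mathrm{Id}-P^T$, and suppose that all coordinates of $r^*=R^{-1}\alpha$ are positive.

Serving buffer $i$ at unit rate uses an amount $A_{ki}\ge0$ of resource $k$, and $A$ has no zero row. The vector of capacities is $\rho_nAr^*+\sigma_nc$, where $c$ is a fixed real vector. We write the vector of service rates as $\rho_nr^*-\sigma_nl(t)$. Rates must be nonnegative, capacities must be respected and buffer contents must be nonnegative, which means that
\begin{equation}\label{eq:net}
\delta_nl(t)\le r^*,\qquad Al(t)+c\ge0,\qquad Z_n(t):=Y_n(t)+R\int_0^tl(s)\,ds\ge0,\qquad t\ge0.
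\end{equation}
An $I$-policy is an $I$-admission rule together with a process $l$ that satisfies \eqref{eq:net} and for which $\int_0^tl(s)ds$ is a measurable function of $\clo_t^I$.

\medskip
In both problems the cost of a policy and the optimal cost are
\[
J_n=\limsup_{T\to\infty}\frac1T\,\EE\int_0^T\big[h(Z_n(t))+g(u(t))\big]dt,\qquad V_n^I=\inf_{I\text{-policies}}J_n .
\]
We always impose the following condition.

\begin{assumption}\label{ass:cost}
The functions $h,g:\RR^d\to\RR_+$ are convex. For some $p\ge1$, both lie between $C^{-1}|z|^p-C$ and $C(1+|z|^p)$. In Problem (N), $h$ is nondecreasing in each coordinate on $\RR_+^d$.
\end{assumption}
The case $p=1$ includes linear holding costs with a fixed penalty for each rejection, which is a singular control problem. Convexity and the growth bound give
\begin{equation}\label{eq:lip}
|\EE h(V+V')-\EE h(V)|\le C\|V'\|_p\,(1+\|V\|_p+\|V'\|_p)^{p-1},
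\end{equation}
and the same for $g$.

\subsection{Limit Control Problems and Main Results}

Let $\mu$ be the measure on $\II$ with density $\dot\mu(x)=\alpha_i\gamma(b-a)^{-\gamma-1}$. Let $\clh=L^2(\mu)$, with norm $\|\cdot\|$, and let $W(\psi)$, $\psi\in\clh$, be the integrals with respect to a Gaussian random measure with control measure $\mu$. For $s<t$ let
\[
\chi^i_{s,t}(j,a,b)=1_{\{j=i\}}\,|(a,b)\cap(s,t)|
\]
be the work that a session brings to station $i$ during $(s,t)$. Define a continuous process $X$ on $\RR$ by $X(0)=0$ and $X_i(t)-X_i(s)=W(\chi^i_{s,t})$. Since
\begin{equation}\label{eq:cov}
\|\chi^i_{s,t}\|^2=\frac{\alpha_i}{\gamma-1}\int_s^t\!\!\int_s^t|v-v'|^{1-\gamma}dv\,dv'=\frac{2\alpha_i(t-s)^{2H}}{(\gamma-1)(2-\gamma)(3-\gamma)},
\end{equation}
the coordinates of $X$ are independent fractional Brownian motions (cf.\ \cite{KT,K}), with $X_i=0$ for $i\notin\cls$. Consider the subspaces
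\begin{align*}
\clh^{\siz}&=\{\psi\in\clh:\ \psi=0\mbox{ on }\{a\ge0\}\},\\
\clh^{\age}&=\{\psi\in\clh^{\siz}:\ \psi\mbox{ does not depend on }b\mbox{ on }\{b\ge0\}\},\\
\clh^{\cnt}&=\mbox{the closed span of }\{\chi^i_{s,t}:\ s<t\le0,\ i\in\cls\},
\end{align*}
which decrease in the order listed. Let $\Pi^I$ be the orthogonal projection on $\clh^I$, and let $\clf^I=\sigma\{W(\psi):\psi\in\clh^I\}$. In particular $\clf^{\cnt}=\sigma\{X(s):s\le0\}$, up to null sets.

Set $\theta_t\psi(i,a,b)=\psi(i,a-t,b-t)$. We call a process $V$ \emph{$I$-stationary} if $V(0)$ is an $\clf^I$-measurable function of $W$ and $V(t)$ is the same function of $W(\theta_t\,\cdot)$. Such processes are taken to be jointly measurable. An \emph{$I$-control} is a pair $(Z,u)$ of $I$-stationary processes with finite $p$th moments, with $u$ taking values in $\UU$, such that for all $s<t$, almost surely,
\begin{align}
&\mbox{(T)}\qquad Z(t)-Z(s)=X(t)-X(s)+\int_s^tu(v)\,dv;\label{eq:limT}\\
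&\mbox{(N)}\qquad Z(t)\ge0,\quad G\Big[Z(t)-Z(s)-X(t)+X(s)-\int_s^tu(v)\,dv\Big]+c\,(t-s)\ge0 .\label{eq:limN}
\end{align}
Here $G=AR^{-1}$, which has nonnegative entries. Condition \eqref{eq:limN} is the workload formulation of \cite{HV}: it says that the cumulative unused capacity of each resource is nondecreasing. The value of the limit problem is
\[
V^I=\inf_{I\text{-controls}}\EE\big[h(Z(0))+g(u(0))\big].
\]
For $I=\cnt$ this is the fractional Brownian control problem with adapted controls, in stationary form. Our main result is the following.

\begin{theorem}\label{thm:value}
Consider Problem (T) or Problem (N). Let $I\in\{\age,\siz\}$, or let $I=\cnt$ and assume \eqref{eq:dens}. Then
\[
\lim_{n\to\infty}V_n^I=V^I<\infty .
\]
Moreover, for every $\epsilon>0$ there are policies of the feedback form \eqref{eq:polT} or \eqref{eq:polN}, respectively, with $\limsup_nJ_n\le V^I+\epsilon$.
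\end{theorem}

Here time tends to infinity before $n$ does, so the theorem concerns the long-run behavior of the actual systems.

The lower bound depends on a statement that involves neither costs nor dynamics. Let $\clt$ be the space of $\mu$-a.e.\ continuous Borel functions $\psi$ on $\II$ such that $|\psi|\le K\sum_i\chi^i_{-K,K}$ for some $K$. It contains $C_c(\II)$ and all $\chi^i_{s,t}$. With $\tilde\xi_n$ the compensated Poisson measure, define
\[
W_n(\psi)=\frac1{\sigma_n}\int\psi(x)1_{\{y\le1\}}\,\tilde\xi_n(dx,dy),\qquad\psi\in\clt .
\]
This does not depend on the control. We write $(\Theta_n,W_n)\Rightarrow(\Theta,W)$ if $(\Theta_n,W_n(\psi_1),\dots,W_n(\psi_k))$ converges in distribution to $(\Theta,W(\psi_1),\dots,W(\psi_k))$ for all $\psi_1,\dots,\psi_k\in\clt$.

\begin{theorem}\label{thm:info}
Let $u_n$ be $I$-admission rules. If $I=\cnt$, assume \eqref{eq:dens} and $\varepsilon_n\sup_t\EE|u_n(t)|\to0$. Let $\Theta_n$ be a measurable function of the observation $\clo_0^I$ in the $n$th system, with values in a fixed Polish space. If $(\Theta_n,W_n)\Rightarrow(\Theta,W)$, then $\Theta$ and $W$ are conditionally independent given $\clf^I$.
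\end{theorem}

Our last result solves the quadratic tracking problem. Let $v_0=\Gamma(2-\gamma)/(\gamma-1)$ and
\begin{gather*}
C^{\siz}=2^{2-2H},\qquad C^{\age}=2-\gamma\int_0^1\frac{z(1-z)^{\gamma-1}-(1-z)z^{\gamma-1}}{2z-1}\,dz,\\
C^{\cnt}=1+\sin\pi H,\qquad C^{\rm OU}=H^{-H}(1-H)^{-(1-H)} .
\end{gather*}

\begin{theorem}\label{thm:lq}
Consider Problem (T) with $d=1$, $\alpha=1$, $h(z)=z^2$ and $g(u)=u^2/\kappa^2$, where $\kappa>0$.
\begin{itemize}
\item[(i)] $V^I=C^Iv_0\kappa^{-2H}$ for each $I$. The least cost among the fractional Ornstein-Uhlenbeck controls $u=-kZ$, $k>0$, is $C^{\rm OU}v_0\kappa^{-2H}$.
\item[(ii)] $C^{\siz}<C^{\age}<C^{\cnt}<C^{\rm OU}$ for every $H\in(1/2,1)$.
\item[(iii)] Let $q(r)=\int_0^\infty e^{-\kappa t}(1+t/r)^{-\gamma}dt$ and $K_n=\varepsilon_n^{-1/2}$. Let $Q_n(t)$ be the sum of $q(t-a)$ over the admitted sessions with $a<t\le b$, and let $\bar Q_n$ be its mean when $u=0$. The age policies
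\[
u(t)=\Big[-\kappa Z_n(t)-\kappa\big[\sigma_n^{-1}(Q_n(t)-\bar Q_n)\big]_B\Big]_{K_n},\qquad t>0,
\]
satisfy $\lim_{B\to\infty}\limsup_nJ_n=V^{\age}$.
\end{itemize}
\end{theorem}

The limit problem for $I=\cnt$ is the fractional regulator problem solved by Kleptsyna, Le Breton and Viot \cite{KLV}, and the general form of its solution, linear feedback plus a prediction, is also in \cite{DP}. For that case, what is new is that its value is the limit of $V_n^{\cnt}$.

\begin{remark}\label{rem:lattice}
Suppose that $\tau$ is integer valued. Almost surely no two points of $\xi_n$ have start times that differ by a multiple of $1/n$. A downward jump of $N_{n,i}$ at time $b$ therefore identifies the departing session: it started at the only upward jump time $a$ for which $n(b-a)$ is an integer. So the count determines the ages, and
\[
V_n^{\cnt}=V_n^{\age}\to V^{\age}.
\]
For quadratic costs this limit is strictly smaller than the value $V^{\cnt}$ of the fractional Brownian control problem.
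\end{remark}

\begin{remark}
In the setting of Theorem \ref{thm:lq}, every $I$-control satisfies $\EE Z^2+\kappa^{-2}\EE u^2\ge C^Iv_0\kappa^{-2H}$ for all $\kappa$. Optimizing over $\kappa$ gives
\[
(\EE Z^2)^{1-H}(\EE u^2)^H\ge v_0\,C^I/C^{\rm OU}.
\]
The optimal controls give equality, and as $\kappa$ varies they realize every positive value of $\EE u^2$. For a fractional Ornstein-Uhlenbeck control the left side equals $v_0$. At equal control effort, its variance is therefore $(C^{\rm OU}/C^I)^{1/(1-H)}$ times the least possible. For $H=3/4$ this factor is about $1.12$, $1.58$ and $2.37$ for count, age and size. It is always at least $e^{-\pi}/(1-H)$, and so is unbounded as $H\to1$.
\end{remark}

\section{Decomposition of the Controlled Workload}\label{sec:dec}

Fix $1<\gamma_-<\gamma<\gamma_+<2$, and put $\bar F_n(r)=\bar F(nr)/\bar F(n)$. Then $\bar F_n(r)\to r^{-\gamma}$, and
\begin{equation}\label{eq:potter}
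\bar F_n(r)\le C(r^{-\gamma_-}+r^{-\gamma_+}),\qquad r>0 .
\end{equation}
When $nr$ exceeds a suitable constant this is Potter's bound \cite[Theorem 1.5.6]{BGT}. For smaller $nr$ it follows from $1/\bar F(n)\le Cn^{\gamma_+}$. Write $\|\cdot\|_{(n)}$ for the norm of $L^2(\mu_n)$ and $\omega(t)=t^{3-\gamma_-}+t^{3-\gamma_+}$. By Fubini's theorem and \eqref{eq:potter},
\begin{equation}\label{eq:var}
\|\chi^i_{s,t}\|_{(n)}^2=\alpha_i\int_s^t\!\!\int_s^t\!\int_{|v-v'|}^\infty\bar F_n(r)\,dr\,dv\,dv'\le C\omega(t-s).
\end{equation}
Define $X_n$ from $W_n$ in the way that $X$ was defined from $W$.

\begin{lemma}\label{lem:clt}
For $\psi\in\clt$ we have $\|\psi\|_{(n)}\to\|\psi\|$. Also $(X_n,W_n)\Rightarrow(X,W)$. For every tight sequence $\Theta_n$, the pairs $(\Theta_n,W_n)$ converge along a subsequence.
\end{lemma}
\noi{\bf Proof:} Let $\chi=\sum_i\chi^i_{-K,K}$. The measures $\mu_n$ converge vaguely to $\mu$, and $\|\chi\|_{(n)}\to\|\chi\|$ by dominated convergence in \eqref{eq:var}. Hence $\chi^2\mu_n\to\chi^2\mu$ weakly. Integrating the bounded and a.e.\ continuous function $\psi^2/\chi^2$ proves the first claim.

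The logarithm of $\EE e^{\ii W_n(\psi)}$ is $\sigma_n^2\int(e^{\ii\psi/\sigma_n}-1-\ii\psi/\sigma_n)d\mu_n$. It tends to $-\|\psi\|^2/2$, because $\psi$ is bounded. This gives convergence of the finite-dimensional distributions. The processes $X_n$ are tight by \eqref{eq:var} and Kolmogorov's criterion, since $3-\gamma_+>1$. For the last claim, apply a diagonal argument to a countable subset of $\clt$ that is dense in $\clh$, and extend to $\clt$ using $\EE|W_n(\psi)-W_n(\psi')|^2\to\|\psi-\psi'\|^2$. $\Box$\\

The next lemma shows that a control changes the drift but, to first order, not the noise. The reason is that the mean work is carried by short sessions and the fluctuations by long ones.

\begin{lemma}\label{lem:dec}
Let $u$ be a $\UU$-valued admission rule and $\bar u=\sup_t\EE|u(t)|$. For $s<t$,
\begin{equation}\label{eq:dec}
Y_n(t)-Y_n(s)=X_n(t)-X_n(s)+\int_s^tu(v)\,dv+D_n(s,t)+L_n(s,t),
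\end{equation}
where
\[
D_{n,i}(s,t)=\frac1{\sigma_n}\int\chi^i_{s,t}\,(1_{\rm admitted}-1_{\rm nominal})\,d\tilde\xi_n
\]
and
\begin{gather*}
\EE|D_n(s,t)|^2\le C\delta_n\bar u\,\omega(t-s),\qquad \EE|L_n(s,t)|\le C\varepsilon_n\bar u\,(1+t-s),\\
|L_n(s,t)|\le C\varepsilon_n(1+t-s)\sup_v|u(v)| .
\end{gather*}
\end{lemma}
\noi{\bf Proof:} All terms vanish in the coordinates $i\notin\cls$, so let $i\in\cls$. The work brought during $(s,t)$ is $\int\chi^i_{s,t}1_{\rm admitted}\,d\xi_n$. By \eqref{eq:admit}, its compensator is
\[
\rho_n\alpha_i(t-s)+\sigma_n\int_{-\infty}^tu_i(a)k_n(a)\,da,\qquad k_n(a)=\varepsilon_n\int_{s\vee a}^t\bar F_n(v-a)\,dv .
\]
This gives \eqref{eq:dec} with $L_{n,i}(s,t)=\int_{-\infty}^t u_i(a)(k_n(a)-1_{(s,t)}(a))\,da$.

The function $\varepsilon_n\bar F_n$ is a probability density on $\RR_+$. Let $T(r)$ be its tail. Then $k_n(a)=1-T(t-a)$ for $a\in(s,t)$, and $k_n(a)=T(s-a)-T(t-a)$ for $a<s$. By \eqref{eq:potter},
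\[
\int_{-\infty}^t|k_n-1_{(s,t)}|\,da=2\int_0^{t-s}T(r)\,dr\le C\varepsilon_n(1+t-s),
\]
which yields both bounds on $L_n$. The isometry for predictable integrands gives $\EE D_{n,i}(s,t)^2=\delta_n\alpha_i^{-1}\int\EE|u_i(a)|(\chi^i_{s,t})^2d\mu_n$, and \eqref{eq:var} applies. $\Box$

\section{The Information Available in the Limit}\label{sec:info}

This section proves Theorem \ref{thm:info}. Fix a bounded continuous real function $f$. Let $U_n=f(\Theta_n)$ and $U=f(\Theta)$, and define a continuous function on $\clh$ by
\[
\Phi(\psi)=e^{\|\psi\|^2/2}\,\EE\big[Ue^{\ii W(\psi)}\big].
\]
Let $\DD$ be the open set of pairs $x=(i,a,b)$, $x'=(i,a',b')$ of sessions at the same station that overlap, that is, $a\vee a'<b\wedge b'$. The exchange
\[
\mathsf e(x,x')=\big((i,a,b'),(i,a',b)\big)
\]
is an involution of $\DD$ that preserves $dx\,dx'$. For a function $\psi$ on $\II$ put
\[
\Delta\psi(x,x')=\psi(i,a,b)+\psi(i,a',b')-\psi(i,a,b')-\psi(i,a',b).
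\]
For $k\in C_c(\DD)$, extended by zero, let $\hat k(x)=\int(k(x,x')+k(x',x))\,dx'$. For real $k$ define
\[
k^-=k-k\circ\mathsf e,\qquad \phi_k=\widehat{k^-}/\dot\mu\in C_c(\II).
\]
The change of variables $\mathsf e$ shows that
\begin{equation}\label{eq:dual}
\langle\phi_k,\psi\rangle=\int_\DD k\,\Delta\psi\,dx\,dx',\qquad\psi\in\clh .
\end{equation}

\noi{\bf Proof of Theorem \ref{thm:info}:} Let $\mathcal N$ be the set of $\phi\in\clh$ such that $\Phi(\psi+t\phi)=\Phi(\psi)$ for all $\psi\in\clh$ and $t\in\RR$. It is a closed subspace. We claim that $\mathcal N^\perp\subset\clh^I$. For $I=\siz$ and $I=\age$ this follows from Lemma \ref{lem:age} below.

Let $I=\cnt$. Lemma \ref{lem:age} still gives $\mathcal N^\perp\subset\clh^{\siz}$. By Lemma \ref{lem:swap} below, the derivative of $t\mapsto\Phi(\psi+t\phi_k)$ vanishes, so $\phi_k\in\mathcal N$. In view of \eqref{eq:dual}, each $\psi\in\mathcal N^\perp$ satisfies $\Delta\psi=0$ a.e.\ on $\DD$. Lemma \ref{lem:hilbert} then shows that $\psi\in\clh^{\cnt}$, as claimed.

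It follows that $\Phi(\psi)=\Phi(\Pi^I\psi)$. Since $W(\psi-\Pi^I\psi)$ is independent of $\clf^I$, this can be written as
\[
\EE\big[Ue^{\ii W(\psi)}\big]=e^{-\|\psi-\Pi^I\psi\|^2/2}\,\EE\big[Ue^{\ii W(\Pi^I\psi)}\big]=\EE\big[\EE(U|\clf^I)\,e^{\ii W(\psi)}\big].
\]
The exponentials are total in $L^2(\sigma(W))$. Hence $\EE(U|W)=\EE(U|\clf^I)$ for every $f$, which is the asserted conditional independence. $\Box$

\begin{lemma}\label{lem:age}
For every $I$ we have $\Phi=\Phi\circ\Pi^{\siz}$. For $I=\age$ we have $\Phi=\Phi\circ\Pi^{\age}$.
\end{lemma}
\noi{\bf Proof:} By continuity it suffices to consider $\psi=\psi_1+\psi_2+\psi_3$, where the terms are continuous with compact supports in $\{b<0\}$, $\{a<0<b\}$ and $\{a>0\}$, respectively. The variable $U_n$ is a function of $\zeta$ and the points with $a<0$. So $W_n(\psi_3)$ is independent of $(U_n,W_n(\psi_1+\psi_2))$, and the first claim follows on letting $n\to\infty$.

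Now let $I=\age$, and let $\mathcal A_n$ be generated by $\zeta$ and the truncated points $(i,a,b\wedge0,y)$ with $a<0$. By induction over the admission decisions, $U_n$ is $\mathcal A_n$-measurable. Given $\mathcal A_n$, the end times of the points with $a<0\le b$ are independent, each having the law of $a+\tau/n$ conditioned to be nonnegative. Put
\[
\bar\psi_n(i,a,b)=1_{\{a<0\le b\}}\,\EE\big[\psi_2(i,a,a+\tau/n)\,\big|\,a+\tau/n\ge0\big].
\]
By regular variation, $\bar\psi_n$ converges pointwise and boundedly to $\bar\psi=\Pi^{\age}\psi_2\in\clt$. All these functions vanish unless $a$ lies in a fixed compact subset of $(-\infty,0)$, and on $\{b\ge0\}$ they do not depend on $b$. Hence $\|\bar\psi_n-\bar\psi\|_{(n)}\to0$.

The variable $W_n(\psi_1+\bar\psi_n)$ is $\mathcal A_n$-measurable. Given $\mathcal A_n$, the variable $W_n(\psi_2-\bar\psi_n)$ is a sum of independent centered terms bounded by $C/\sigma_n$. Its conditional variance is a Poisson sum with mean $\|\psi_2-\bar\psi_n\|_{(n)}^2\to\|\psi_2-\bar\psi\|^2$ and variance $O(\sigma_n^{-2})$. Therefore
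\[
\EE\big[e^{\ii W_n(\psi_2-\bar\psi_n)}\,\big|\,\mathcal A_n\big]\to e^{-\|\psi_2-\bar\psi\|^2/2}\quad\mbox{in probability}.
\]
We obtain $\EE[Ue^{\ii W(\psi_1+\psi_2)}]=e^{-\|\psi_2-\bar\psi\|^2/2}\,\EE[Ue^{\ii W(\psi_1+\bar\psi)}]$. Since $\Pi^{\age}\psi=\psi_1+\bar\psi$, this proves the second claim. $\Box$

\begin{lemma}\label{lem:swap}
Let $I=\cnt$. For all real $k\in C_c(\DD)$ and all $\psi\in\clh$,
\[
\EE\big[Ue^{\ii W(\psi)}W(\phi_k)\big]=\ii\langle\phi_k,\psi\rangle\,\EE\big[Ue^{\ii W(\psi)}\big].
\]
\end{lemma}
\noi{\bf Proof:} By continuity we may take $\psi\in C_c(\II)$. Under \eqref{eq:dens}, $\mu_n$ has a density $\dot\mu_n$, which converges to $\dot\mu>0$ uniformly on compact sets. For a real or complex $j\in C_c(\DD)$ define
\[
S_n(j)=\sum\frac{j(x,x')}{\dot\mu_n(x)\dot\mu_n(x')},
\]
where the sum is over ordered pairs of distinct points of $\xi_n$ that are both nominal and admitted.

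\medskip\noi{\it Step 1: an exact identity.} Consider a configuration with two admitted points $(i,a,b,y)$ and $(i,a',b',y')$ that overlap, and exchange their end times. The marks $(i,a,y)$ and $(i,a',y')$ do not change. Neither session has ended by time $a\vee a'$ in either configuration. Thus the counts and all decisions agree up to that time, and both points are again admitted. Because
\[
1_{[a,b)}+1_{[a',b')}=1_{[a,b')}+1_{[a',b)},
\]
induction over the later decisions shows that $N_n$ is unchanged at all times. In particular $U_n$ is unchanged.

Let $U_n(x,y,x',y')$ be the value of $U_n$ when the points $(x,y)$ and $(x',y')$ are added to $\xi_n$, multiplied by the indicator that both are admitted. Put
\[
\Psi_n(x,x')=\int_0^1\!\!\int_0^1\EE\big[U_n(x,y,x',y')\,e^{\ii W_n(\psi)}\big]\,dy\,dy',
\]
where $W_n(\psi)$ is computed without the added points. Since $\mathsf e$ is an involution, the preceding paragraph shows that $\Psi_n\circ\mathsf e=\Psi_n$ on $\DD$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
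\[
\EE\big[U_ne^{\ii W_n(\psi)}S_n(j)\big]=\sigma_n^4\int_\DD j(x,x')\,e^{\ii(\psi(x)+\psi(x'))/\sigma_n}\,\Psi_n(x,x')\,dx\,dx' .
\]
By the change of variables $\mathsf e$, the right side is the same for $j=k\circ\mathsf e$ as for $j=ke^{-\ii\Delta\psi/\sigma_n}$. Subtracting both from the case $j=k$ and dividing by $\sigma_n^3$, we get
\begin{equation}\label{eq:exact}
\EE\big[U_ne^{\ii W_n(\psi)}\sigma_n^{-3}S_n(k^-)\big]=\EE\big[U_ne^{\ii W_n(\psi)}\sigma_n^{-4}S_n(j_n)\big],\qquad j_n=\sigma_nk\,(1-e^{-\ii\Delta\psi/\sigma_n}).
\end{equation}

\noi{\it Step 2: the rejected points are negligible.} Choose a compact set $\mathcal K\subset\II$ such that $\mathcal K^2$ contains the supports of $k$ and $k\circ\mathsf e$. Let $j$ be supported in $\mathcal K^2$, and let $S_n^\circ(j)$ be the sum that defines $S_n(j)$, taken over all ordered pairs of distinct nominal points. Let $\nu_n$ be the number of nominal points in $\mathcal K$, and $\nu_n'\le\nu_n$ the number of these that are rejected. Then
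\[
|S_n(j)-S_n^\circ(j)|\le C\|j\|_\infty\,\nu_n\nu_n' .
\]
Since $u_n$ is predictable, \eqref{eq:admit} gives
\[
\EE\nu_n'\le C\sigma_n^2\delta_n\sup_t\EE|u_n(t)|=C\sigma_n\varepsilon_n\sup_t\EE|u_n(t)|=o(\sigma_n).
\]
The variable $\nu_n$ is Poisson with mean $O(\sigma_n^2)$. For a large constant $C_1$, therefore,
\[
\EE[\nu_n\nu_n']\le C_1\sigma_n^2\,\EE\nu_n'+\EE\big[\nu_n^21_{\{\nu_n>C_1\sigma_n^2\}}\big]=o(\sigma_n^3).
\]
The functions $j_n$ converge uniformly to $\ii k\Delta\psi$. So replacing $S_n$ by $S_n^\circ$ changes each side of \eqref{eq:exact} by $o(1)$.

\medskip\noi{\it Step 3: passage to the limit.} Writing $\xi_n$ as its intensity plus $\tilde\xi_n$, we have
\[
S_n^\circ(j)=\sigma_n^4\int j\,dx\,dx'+\sigma_n^3\,W_n(\hat j/\dot\mu_n)+S_n^{(2)}(j).
\]
The last term is a double Wiener-It\^o integral, and $\EE|S_n^{(2)}(j)|^2\le C\sigma_n^4\|j\|_\infty^2$; see \cite[Chapter 12]{LP}. Since $\int k^-dx\,dx'=0$, it follows that
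\[
\sigma_n^{-3}S_n^\circ(k^-)-W_n(\phi_k)\to0,\qquad \sigma_n^{-4}S_n^\circ(j_n)\to\ii\int k\,\Delta\psi\,dx\,dx'=\ii\langle\phi_k,\psi\rangle
\]
in $L^2$. The variables $W_n(\phi_k)$ are bounded in $L^2$, so we may let $n\to\infty$ in \eqref{eq:exact}. $\Box$

\section{The Lower Bound}\label{sec:lower}

We follow the occupation measure method (cf.\ \cite{Ku}), smoothing in time to accommodate singular controls. For $\eta\in(0,1)$ let $\varrho$ be a smooth probability density with support in $(0,\eta)$. Define
\begin{equation}\label{eq:eeta}
e_\eta=X-\varrho*X,\qquad \bar e_{\eta,i}(t)=\sup_{s\le t}e^{s-t}|e_{\eta,i}(s)| .
\end{equation}
These processes are $I$-stationary for every $I$, and they vanish in the coordinates $i\notin\cls$. The process $X$ is continuous and its local suprema have all moments. By stationarity and dominated convergence,
\begin{equation}\label{eq:esmall}
\|e_\eta(0)\|_p\le\|\bar e_\eta(0)\|_p\le C\sum_{j\ge0}e^{-j}\Big\|\sup_{0\le s\le1}|e_\eta(s)|\Big\|_p\to0\quad\mbox{as }\eta\to0 .
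\end{equation}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:value}, $V^I\le\liminf_nV_n^I$.
\end{proposition}
\noi{\bf Proof:} Passing to a subsequence, we may suppose that $V_n^I$ tends to its lower limit $v_*$, and that $v_*<\infty$. Choose policies, with admission rules $u_n$, and times $T_n\ge n$ such that
\[
\frac1{T_n}\,\EE\int_0^{T_n}[h(Z_n(t))+g(u_n(t))]\,dt\le v_*+o(1).
\]
Switch $u_n$ off after time $T_n$, and redefine $Z_n$ to be zero outside $[0,T_n]$.

Let $\beta_n$ be uniform on $[0,T_n]$ and independent of everything else. Move the origin of time to $\beta_n$, keeping the same notation for the shifted objects. The shifted Poisson measure has the original law and is independent of $(\zeta,\beta_n)$. With this pair as its seed, the shifted $u_n$ is an $I$-admission rule. By Assumption \ref{ass:cost},
\begin{equation}\label{eq:apriori}
\sup_t\EE\big(|Z_n(t)|+|u_n(t)|\big)\le C,\qquad\sup_{|t|\le1}\EE[h(Z_n(t))+g(u_n(t))]\le v_*+o(1).
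\end{equation}

Fix $\eta$. By \eqref{eq:apriori}, the local suprema of $\varrho*Z_n$, of $\varrho*u_n$ and of their derivatives have bounded means. These processes are therefore tight in the space of continuous paths on $\RR$, and along a subsequence
\[
(\varrho*Z_n,\varrho*u_n,W_n)\Rightarrow(Z^\eta,u^\eta,W).
\]
The limit is jointly stationary, because the laws of $\beta_n$ and $\beta_n+t$ are within $|t|/T_n$ in total variation. Jensen's inequality and Fatou's lemma give $\EE[h(Z^\eta(0))+g(u^\eta(0))]\le v_*$. Also $u^\eta$ takes values in $\UU$.

Any fixed time interval lies in $[-\beta_n,T_n-\beta_n]$ with probability tending to one. On that interval $Z_n$ and $Y_n$ have the same increments in Problem (T), while in Problem (N) the constraints \eqref{eq:net} give
\[
G[Z_n(t)-Z_n(s)-Y_n(t)+Y_n(s)]+c\,(t-s)\ge0 .
\]
Insert \eqref{eq:dec} and convolve with $\varrho$. The terms $D_n$ and $L_n$ tend to zero in $L^1$, by Lemma \ref{lem:dec} and \eqref{eq:apriori}. The increments of $\varrho*X_n$ are values of $W_n$ at fixed elements of $\clt$. We conclude that $(Z^\eta,u^\eta)$ satisfies \eqref{eq:limT} or \eqref{eq:limN} with $\varrho*X$ in place of $X$.

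Let $\bar Z(t)=\EE(Z^\eta(t)|W)$ and $\bar u(t)=\EE(u^\eta(t)|W)$. This pair satisfies the same linear relations, $\bar u$ takes values in $\UU$, and by convexity the cost of the pair is at most $v_*$. Since $\varrho$ is supported in $(0,\eta)$, the variables $\varrho*Z_n(0)$ and $\varrho*u_n(0)$ are functions of $\clo^I_0$. Theorem \ref{thm:info} applies by \eqref{eq:apriori}, and shows that $\bar Z(0)$ and $\bar u(0)$ are $\clf^I$-measurable. By joint stationarity, $\bar Z$ and $\bar u$ are $I$-stationary.

It remains to restore the noise $X$. In Problem (T), the pair $(\bar Z+e_\eta,\bar u)$ is an $I$-control. In Problem (N), take
\[
(\bar Z+e_\eta+\bar e_\eta,\ \bar u-\bar e_\eta).
\]
Its first component is nonnegative and its second takes values in $\UU$. Since $e^t\bar e_\eta(t)$ is nondecreasing, we have $\bar e_\eta(t)-\bar e_\eta(s)+\int_s^t\bar e_\eta(v)dv\ge0$. As $G$ has nonnegative entries, \eqref{eq:limN} holds, and this pair is an $I$-control.

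The $L^p$ norms of $\bar Z(0)$ and $\bar u(0)$ are bounded uniformly in $\eta$. In either problem \eqref{eq:lip} and \eqref{eq:esmall} now give $V^I\le v_*+o(1)$ as $\eta\to0$. $\Box$

\section{Asymptotically Optimal Policies}\label{sec:upper}

We first describe how the controller estimates $W$. Let $\clt^{\cnt}=\{\chi^i_{s,s'}:s<s'<0,\ i\in\cls\}$. Let $\clt^{\siz}$ consist of the $\psi\in\clt$ that vanish on $\{a\ge0\}$ and satisfy $\limsup_n\int|\psi|d\mu_n<\infty$. Let $\clt^{\age}$ consist of the $\psi\in\clt^{\siz}$ that do not depend on $b$ on $\{b\ge0\}$. The span of $\clt^I$ is dense in $\clh^I$. (For $I=\age$, use continuous functions with compact support in $\{b<0\}$, and functions $f(i,a)1_{\{b\ge0\}}$ with $f$ continuous and compactly supported in $\{a<0\}$.) Define
\begin{align*}
\widehat W_n(t,\chi^i_{s,s'})&=Y_{n,i}(t+s')-Y_{n,i}(t+s)-\int_{t+s}^{t+s'}u_i(v)\,dv&&\mbox{for }I=\cnt,\\
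\widehat W_n(t,\psi)&=\frac1{\sigma_n}\Big(\sum_{\rm admitted}\theta_t\psi(x)-\sigma_n^2\int\psi\,d\mu_n\Big)&&\mbox{for }I=\age,\siz .
\end{align*}
These are functions of $\clo_t^I$. Let $K_n=\varepsilon_n^{-1/2}$. If $|u|\le CK_n$, then
\begin{equation}\label{eq:est}
\sup_t\EE\big|\widehat W_n(t,\psi)-W_n(\theta_t\psi)\big|\to0,\qquad\psi\in\clt^I .
\end{equation}
For $I=\cnt$ this follows from Lemma \ref{lem:dec}. In the other cases only points that are admitted or nominal, but not both, contribute, and the expectation is at most $C\sigma_n\delta_nK_n\int|\psi|d\mu_n\le C\varepsilon_n^{1/2}$.

Call a process \emph{simple} if it has the form
\[
f(t)=\mathsf F\big(W(\theta_t\psi_1),\dots,W(\theta_t\psi_k)\big),
\]
with $\mathsf F$ bounded and Lipschitz and $\psi_1,\dots,\psi_k\in\clt^I$. We write $f_n(t)$ for the same expression with $\widehat W_n(t,\psi_j)$ in place of $W(\theta_t\psi_j)$. The values at time zero of simple processes are dense in $L^p(\clf^I)$. If the variable to be approximated lies in a closed convex set, the approximations can be chosen in that set, by composing $\mathsf F$ with the nearest point projection.

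\medskip\noi{\bf Policies for (T).} Given a simple process $v$ and $\kappa>0$, let
\begin{equation}\label{eq:polT}
u(t)=[v_n(t)-\kappa Z_n(t)]_{K_n},\qquad t>0 .
\end{equation}

\noi{\bf Policies for (N).} We use the reflection map of Harrison and Reiman \cite{HR}, in the form given in \cite[Theorem 7.2]{CY}. For each continuous path $\mathsf x$ with $\mathsf x(0)\ge0$ there is a unique continuous nondecreasing $\Lambda$, with $\Lambda(0)=0$, such that $\mathsf z=\mathsf x+R\Lambda\ge0$ and $\Lambda_i$ increases only when $\mathsf z_i=0$. It is the least nondecreasing path starting at zero that keeps $\mathsf z$ nonnegative, and it depends on $\mathsf x$ in a Lipschitz way in the uniform norm.

Since $r^*$ has positive coordinates, we can fix $M>0$ with $l^\downarrow:=Mr^*-R^{-1}\one\ge0$. Then
\begin{equation}\label{eq:down}
-M\alpha+Rl^\downarrow=-\one ,
\end{equation}
so that rejecting work and slowing service in these proportions drains every buffer. Let $z^\circ,u^\circ,l^\circ$ be simple processes with $u^\circ\in\UU$ and $Al^\circ+c\ge0$. For $t>0$ set
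\begin{equation}\label{eq:polN}
w_n=K_n\wedge\max_i(Z_{n,i}-z^\circ_{n,i})^+,\qquad u=u_n^\circ-M\alpha w_n,\qquad l=l_n^\circ+l^\downarrow w_n+\Lambda_n',
\end{equation}
where $\Lambda_n$ is the regulator of $\mathsf x_n=Y_n+R\int_0^\cdot(l_n^\circ+l^\downarrow w_n)\,ds$.

These formulas define $I$-policies. The estimates $\widehat W_n$ for $I=\cnt$ use past controls only with a positive delay. In Problem (N), given the observations, $Z_n$ solves a reflected equation with Lipschitz drift and is obtained by Picard iteration. To check \eqref{eq:net}, put $\bar r=r^*/\delta_n-l_n^\circ-l^\downarrow w_n$. This is nonnegative because $\delta_nK_n\to0$, and $\mathsf x_n'=N_n/\sigma_n-R\bar r$. Continuing the regulator after any time $s$ at rate $\bar r$ thus keeps the state nonnegative. By minimality, $\Lambda_n(t)-\Lambda_n(s)\le\int_s^t\bar r\,dv$. So $\Lambda_n$ is absolutely continuous with $0\le\Lambda_n'\le\bar r$, and \eqref{eq:net} follows.

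\begin{lemma}\label{lem:mom}
Under \eqref{eq:polT} or \eqref{eq:polN}, $\limsup_n\sup_{t\ge0}\EE\big(|Z_n(t)|^k+|u(t)|^k\big)<\infty$ for every $k\ge1$.
\end{lemma}
\noi{\bf Proof:} We have $|u|\le C(K_n\wedge(1+|Z_n|))$, so it suffices to bound $Z_n$. By Lemma \ref{lem:dec}, $|L_n(s,t)|\le1+t-s$ for large $n$. Put $M_n(s,t)=X_n(t)-X_n(s)+D_n(s,t)$.

In Problem (T), there is a constant $z_0>0$ such that $u_i\le-3$ whenever $Z_{n,i}\ge z_0$. In Problem (N), \eqref{eq:down} gives
\begin{equation}\label{eq:drift}
u+Rl=u_n^\circ+Rl_n^\circ-w_n\one+R\Lambda_n',
\end{equation}
and $(R\Lambda_n')_i\le0$ while $Z_{n,i}>0$. So there is $z_0>0$ such that $(u+Rl)_i\le-3$ at almost all times when $Z_{n,i}\ge z_0$.

In either case suppose that $Z_{n,i}(t)>z_0$, and let $s$ be the last time before $t$ at which $Z_{n,i}=z_0$. Such a time exists since $Z_n(0)=0$. By \eqref{eq:dec},
\[
Z_{n,i}(t)\le z_0+1+|M_{n,i}(s,t)|-2(t-s).
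\]
In Problem (T) the same argument applies to $-Z_{n,i}$, and in Problem (N) we have $Z_{n,i}\ge0$. Lemma \ref{lem:sup} now gives the moment bound. $\Box$

\begin{lemma}\label{lem:loop}
Under \eqref{eq:polT} or \eqref{eq:polN}, there is a continuous process $(Z(t))_{t\in\RR}$, defined jointly with $W$, with $\sup_t\EE|Z(t)|<\infty$ and
\[
\limsup_nJ_n\le\EE[h(Z(0))+g(u(0))],
\]
where $Z$ and $u$ have the following properties.
\begin{itemize}
\item[(T)] $u=v-\kappa Z$, and \eqref{eq:limT} holds.
\item[(N)] $Z\ge0$ and $u=u^\circ-M\alpha w$, where $w=\max_i(Z_i-z_i^\circ)^+$. On any interval on which $Z_i>0$, we have $d(Z_i-X_i)\le\big((u^\circ+Rl^\circ)_i-w\big)dt$.
\end{itemize}
\end{lemma}
\noi{\bf Proof:} Pass to a subsequence along which $J_n$ tends to its upper limit. Choose $t_n\ge n$ at which the expected running cost is at least $J_n-1/n$, and move the origin of time to $t_n$.

Let $f$ collect the simple processes used by the policy, and let $\tilde f_n$ be defined like $f$, with $W_n$ in place of $W$. By \eqref{eq:est}, $\sup_t\EE|f_n(t)-\tilde f_n(t)|\to0$. The quantity $\EE|\tilde f_n(t+s)-\tilde f_n(t)|$ is bounded and does not depend on $t$. Its upper limit in $n$ is at most $C\sum_j\|\theta_s\psi_j-\psi_j\|$, which tends to zero with $s$. Approximating by step functions, we deduce from Lemma \ref{lem:clt} that
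\[
(f_n,f_n(0),X_n,W_n)\Rightarrow(f,f(0),X,W),
\]
where the first coordinate takes values in $L^1_{\rm loc}(\RR)$.

By Lemma \ref{lem:dec} and Kolmogorov's criterion, $D_n$ and $L_n$ tend to zero locally uniformly in probability. By Lemma \ref{lem:mom}, the variables $Z_n(t)$ are tight, and the indefinite integrals of $u$ and of $w_n$ are tight as continuous processes. Hence $Z_n$ is tight on every compact interval, by \eqref{eq:dec} and, in Problem (N), the continuity of the reflection map.

Take a jointly convergent subsequence, and realize the convergence almost surely. The truncation at $K_n$ is then eventually inactive on each compact interval. Equations \eqref{eq:dec} and \eqref{eq:drift} pass to the limit and give the stated dynamics. For (N) we use here that $Z_{n,i}>0$ eventually on every compact interval on which $Z_i>0$. Finally, the running costs at time zero are uniformly integrable by Lemma \ref{lem:mom}, so their expectations converge. $\Box$\\

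\noi{\bf Proof of Theorem \ref{thm:value}:} Constant simple processes are allowed in \eqref{eq:polT} and \eqref{eq:polN}. (A constant $l^\circ$ with $Al^\circ+c\ge0$ exists because $A$ has no zero row.) So $\limsup_nV_n^I<\infty$ by Lemma \ref{lem:mom}, and $V^I<\infty$ by Proposition \ref{prop:lower}. It remains to fix an $I$-control $(Z^*,u^*)$ and to find policies for which $\limsup_nJ_n$ exceeds its cost by arbitrarily little.

\medskip\noi{\it Problem (T).} Fix $\kappa>0$, let $v^*=u^*+\kappa Z^*$, and use \eqref{eq:polT} with a simple process $v$. Let $(Z,u)$ be given by Lemma \ref{lem:loop}. The difference $Z-Z^*$ has derivative $v-v^*-\kappa(Z-Z^*)$ and bounded first moments. Hence
\[
Z(0)-Z^*(0)=\int_{-\infty}^0e^{\kappa s}(v(s)-v^*(s))\,ds,
\]
and so
\begin{equation}\label{eq:cmpT}
\|Z(0)-Z^*(0)\|_p+\|u(0)-u^*(0)\|_p\le C\|v(0)-v^*(0)\|_p .
\end{equation}
The right side can be made arbitrarily small, and \eqref{eq:lip} completes this case.

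\medskip\noi{\it Problem (N).} With $\varrho$ and $e_\eta$ as in \eqref{eq:eeta}, define
\[
Z^\flat=\varrho*Z^*+e_\eta,\qquad u^\flat=\varrho*u^*,\qquad l^\flat=R^{-1}(\varrho'*Z^*-\varrho'*X-u^\flat).
\]
These processes are $I$-stationary with finite $p$th moments, and
\[
d(Z^\flat-X)=(u^\flat+Rl^\flat)\,dt,\qquad Z^\flat\ge e_\eta,\qquad u^\flat\in\UU,\qquad Al^\flat+c\ge0 .
\]
The last inequality comes from convolving \eqref{eq:limN} with $\varrho$ and differentiating. Choose simple processes $z^\circ,u^\circ,l^\circ$, with $u^\circ\in\UU$ and $Al^\circ+c\ge0$, such that
\[
\mathsf r=|z^\circ-Z^\flat|+|u^\circ-u^\flat|+|R(l^\circ-l^\flat)|
\]
satisfies $\|\mathsf r(0)\|_p\le\eta$. Use \eqref{eq:polN}, let $(Z,u)$ be given by Lemma \ref{lem:loop}, and put $\mathsf d=Z-Z^\flat$.

We have $w\ge Z_i-z_i^\circ\ge\mathsf d_i-|z^\circ-Z^\flat|$. Therefore $d\mathsf d_i\le(\mathsf r-\mathsf d_i)\,dt$ on intervals where $Z_i>0$. When $Z_i=0$, we have $\mathsf d_i\le|e_{\eta,i}|$. Integrate from the last zero of $Z_i$ in $(-\infty,0]$. If there is none, integrate from $s$ and use that $e^s\mathsf d_i(s)\to0$ in probability as $s\to-\infty$. In both cases
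\[
\mathsf d_i(0)\le\mathsf E:=|\bar e_\eta(0)|+\int_{-\infty}^0e^s\,\mathsf r(s)\,ds .
\]
Consequently
\[
0\le Z(0)\le\varrho*Z^*(0)+e_\eta(0)+\mathsf E\one,\qquad|u(0)-\varrho*u^*(0)|\le C(\mathsf E+\mathsf r(0)).
\]
By \eqref{eq:esmall}, the error terms tend to zero in $L^p$ as $\eta\to0$. The monotonicity of $h$, \eqref{eq:lip} and Jensen's inequality now give
\begin{align*}
\limsup_nJ_n&\le\EE[h(\varrho*Z^*(0))+g(\varrho*u^*(0))]+o(1)\\
&\le\EE[h(Z^*(0))+g(u^*(0))]+o(1)
\end{align*}
as $\eta\to0$. Together with Proposition \ref{prop:lower}, this proves the theorem. $\Box$

\section{Quadratic Costs}\label{sec:lq}

We work in the setting of Theorem \ref{thm:lq} and drop the station index. Let
\[
O_k(t)=\int_{-\infty}^te^{-k(t-s)}dX(s),\qquad\Xi=\int_0^\infty e^{-\kappa t}dX(t)=W(\varphi),\qquad\varphi(a,b)=\int_{a^+}^{b^+}e^{-\kappa t}dt .
\]
Thus $O_k$ is the stationary fractional Ornstein-Uhlenbeck process. The covariance kernel in \eqref{eq:cov} gives
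\begin{equation}\label{eq:v0}
\EE O_k(0)^2=v_0k^{-2H},\qquad\EE\,\Xi^2=v_0\kappa^{-2H}.
\end{equation}
The next lemma is a stationary form of the completion of squares in \cite{DP}.

\begin{lemma}\label{lem:square}
The map $(Z,u)\mapsto v=u+\kappa Z$ is a bijection from $I$-controls to square integrable $I$-stationary processes, and
\[
\EE\big[Z(0)^2+\kappa^{-2}u(0)^2\big]=v_0\kappa^{-2H}+\EE\big(\kappa^{-1}v(0)+\Xi\big)^2 .
\]
\end{lemma}
\noi{\bf Proof:} Given $v$, the only stationary solution of $dZ=dX+(v-\kappa Z)dt$ is $Z=O+Q$, where $O=O_\kappa$ and $Q(t)=\int_0^\infty e^{-\kappa s}v(t-s)ds$. This gives the bijection.

Below, processes without an argument are evaluated at zero. Since $(Q^2)'=2Q(v-\kappa Q)$, stationarity gives $\EE[Qv]=\kappa\,\EE Q^2$. Integrating $d(e^{-\kappa s}O(s))$ over $\RR_+$ gives $2\kappa\int_0^\infty e^{-\kappa s}O(s)ds=O+\Xi$. By stationarity again, $2\kappa\,\EE[OQ]=\EE[v(O+\Xi)]$. The cost is therefore
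\[
\EE\big[2Z^2-2\kappa^{-1}Zv+\kappa^{-2}v^2\big]=2\,\EE O^2+2\kappa^{-1}\EE[v\,\Xi]+\kappa^{-2}\EE v^2,
\]
and \eqref{eq:v0} turns this into the stated formula. $\Box$\\

\noi{\bf Proof of Theorem \ref{thm:lq}:} By Lemma \ref{lem:square}, the unique optimal $I$-control has $v(0)=-\kappa W(\Pi^I\varphi)$, and
\begin{equation}\label{eq:VI}
V^I=v_0\kappa^{-2H}+\|\varphi-\Pi^I\varphi\|^2=2v_0\kappa^{-2H}-\|\Pi^I\varphi\|^2 .
\end{equation}
Dilations of time preserve each $\clh^I$, so $V^I$ is proportional to $\kappa^{-2H}$. In the proofs of (i) and (ii) we take $\kappa=1$.

\medskip\noi(i) We have $\Pi^{\siz}\varphi=(1-e^{-b})1_{\{a<0\le b\}}$, with squared norm
\[
\int_0^\infty(1-e^{-b})^2b^{-\gamma}db=v_0(2-2^{\gamma-1}).
\]
This gives $C^{\siz}$.

Under $\mu$, a session of age $r$ at time zero is still active at time $t$ with conditional probability $(1+t/r)^{-\gamma}$. Hence $\Pi^{\age}\varphi=q(-a)1_{\{a<0\le b\}}$. Let $\mathsf G,\mathsf G'$ be independent Gamma variables with shape $\gamma$ and scale one. Since $(1+t/r)^{-\gamma}=\EE e^{-t\mathsf G/r}$, we have $q(r)=\EE[r/(r+\mathsf G)]$, and
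\[
\|\Pi^{\age}\varphi\|^2=\EE\int_0^\infty\frac{r^{2-\gamma}\,dr}{(r+\mathsf G)(r+\mathsf G')}=\frac{\pi}{\sin\pi(2-\gamma)}\,\EE\,\frac{\mathsf G^{2-\gamma}-(\mathsf G')^{2-\gamma}}{\mathsf G-\mathsf G'} .
\]
Use the variables $\mathsf G+\mathsf G'$ and $z=\mathsf G/(\mathsf G+\mathsf G')$. The last expectation becomes $\Gamma(\gamma+1)/\Gamma(\gamma)^2$ times the integral in the definition of $C^{\age}$. By the reflection formula $v_0=\pi/(\Gamma(\gamma)\sin\pi(2-\gamma))$, and \eqref{eq:VI} gives $C^{\age}$.

For the count we use the representation of \cite{MVN}. There is a standard two-sided Brownian motion $\mathsf B$ such that
\[
X(t)=\frac{c_H}{\Gamma(H+\frac12)}\int_\RR\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)d\mathsf B(s),
\]
where $c_H^2=\EE X(1)^2\,\Gamma(2H+1)\sin\pi H=2v_0\sin\pi H$. The restrictions of $\mathsf B$ and $X$ to $(-\infty,0]$ generate the same $\sigma$-field \cite{PT}. Thus $\Xi=\int\mathsf k\,d\mathsf B$, with
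\[
\mathsf k(s)=\frac{c_H}{\Gamma(H-\frac12)}\int_{s\vee0}^\infty e^{-t}(t-s)^{H-3/2}dt .
\]
For $s\ge0$ we have $\mathsf k(s)=c_He^{-s}$. So $\|\varphi-\Pi^{\cnt}\varphi\|^2=c_H^2/2=v_0\sin\pi H$, which gives $C^{\cnt}$.

By \eqref{eq:v0}, the control $u=-kZ$ costs $v_0k^{-2H}(1+k^2)$. This is least at $k^2=H/(1-H)$, where it equals $C^{\rm OU}v_0$.

\medskip\noi(ii) The subspaces are nested, so by \eqref{eq:VI} the first two inequalities are strict as soon as the projections differ. The function $\Pi^{\siz}\varphi$ depends on $b$ on $\{b\ge0\}$, so it is not in $\clh^{\age}$. Every $\psi\in\clh^{\cnt}$ satisfies $\Delta\psi=0$ a.e., whereas for $a,a'<b<0<b'$ we have $\Delta\Pi^{\age}\varphi=q(-a')-q(-a)$. As $q$ is strictly increasing, $\Pi^{\age}\varphi\notin\clh^{\cnt}$.

If $u=-kZ$ were optimal for the count, then $\int_{-\infty}^0\mathsf k\,d\mathsf B$ would be a multiple of $O_k(0)$. The kernel of $O_k(0)$ with respect to $\mathsf B$ is proportional to $\int_s^0e^{kt}(t-s)^{H-3/2}dt$, which vanishes as $s\uparrow0$. But $\mathsf k(s)\to c_H>0$ as $s\uparrow0$. This proves the third inequality.

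\medskip\noi(iii) For general $\kappa$ we again have $\Pi^{\age}\varphi=q(-a)1_{\{a<0\le b\}}$, and $q(r)\le C(r\wedge1)$. By \eqref{eq:potter} this function belongs to $\clt^{\age}$. The stated policy is therefore \eqref{eq:polT} for the simple process with $v(0)=-\kappa[W(\Pi^{\age}\varphi)]_B$. As $B\to\infty$, this converges in $L^2$ to the optimal choice. Lemma \ref{lem:loop} and \eqref{eq:cmpT} give the upper bound, and Proposition \ref{prop:lower} gives the lower bound. $\Box$

\appendix
\section{Auxiliary Results}

The first lemma identifies the functions that no exchange can alter.

\begin{lemma}\label{lem:hilbert}
If $\psi\in\clh^{\siz}$ and $\Delta\psi=0$ a.e.\ on $\DD$, then $\psi\in\clh^{\cnt}$.
\end{lemma}
\noi{\bf Proof:} We treat one station at a time and omit its index. Fix a rational $s$. By Fubini's theorem there are $a'<s<b'$ such that
\[
\psi(a,b)=\psi(a',b)+\psi(a,b')-\psi(a',b')\quad\mbox{for a.e. }(a,b)\mbox{ with }a<s<b,
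\]
and the two sections on the right are locally integrable. So $\psi(a,b)=f_s(b)-\tilde f_s(a)$ on this quadrant, and the pair $(f_s,\tilde f_s)$ is unique up to a common additive constant. Choose the constants so that each pair agrees with $(f_0,\tilde f_0)$ on the overlap of the two quadrants. Any three quadrants intersect, so all the pairs are then consistent. Hence $\psi(a,b)=f(b)-\tilde f(a)$ a.e., with $f$ and $\tilde f$ locally integrable on $\RR$.

Let $\varrho$ be as in Section \ref{sec:lower}. The functions $\int\varrho(v)\psi(a+v,b+v)dv$ lie in $\clh^{\siz}$ and converge to $\psi$ in $\clh$ as $\eta\to0$. Since $\clh^{\cnt}$ is closed, we may assume that $f$ and $\tilde f$ are smooth. Every neighborhood of a point of the diagonal $\{a=b\}$ has infinite $\mu$-measure, so $\psi\in L^2(\mu)$ forces $f=\tilde f$. Because $\psi$ vanishes for $a\ge0$, the function $f$ is constant on $\RR_+$, and we take this constant to be zero.

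Write $\nabla f(a,b)=f(b)-f(a)$. Replacing $f$ by $B\arctan(f/B)$ and using dominated convergence as $B\to\infty$, we may assume that $f$ is bounded. Let $\vartheta\in C_c^\infty(\RR)$ equal one near zero, and let $\vartheta_r=\vartheta(\cdot/r)$. Then
\[
\nabla(f\vartheta_r)(a,b)=\vartheta_r(b)\nabla f(a,b)+f(a)\nabla\vartheta_r(a,b).
\]
As $r\to\infty$ the first term converges to $\nabla f$ in $\clh$. The second tends to zero, since $\|\nabla\vartheta_r\|^2=r^{1-\gamma}\|\nabla\vartheta\|^2$, where $\|\nabla\vartheta\|<\infty$ because $\gamma<2$. So we may assume that $f$ is smooth with support in $(s,0]$ for some $s$. Integration by parts then gives
\[
\nabla f=-\int_s^0f''(v)\,\chi_{s,v}\,dv,
\]
and this integral of a continuous $\clh^{\cnt}$-valued function belongs to $\clh^{\cnt}$. $\Box$\\

The second lemma supplies the bound, uniform in time, that was used in Lemma \ref{lem:mom}.

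\begin{lemma}\label{lem:sup}
Let $i\in\cls$, let the admission rules satisfy $\delta_n|u_i|\le\alpha_i$, and put $M(s,t)=X_{n,i}(t)-X_{n,i}(s)+D_{n,i}(s,t)$. For every $k\ge1$,
\[
\limsup_n\ \sup_t\ \EE\sup_{s\le t}\big(|M(s,t)|-2(t-s)\big)_+^k<\infty .
\]
\end{lemma}
\noi{\bf Proof:} We have $M(s,t)=\sigma_n^{-1}\int\chi^i_{s,t}1_{\rm admitted}\,d\tilde\xi_n$. The integrand is predictable, is bounded by $(t-s)/\sigma_n$, and vanishes for $y>2$. The exponential supermartingale, the inequality $e^z-1-z\le z^2e^{|z|}/2$ and \eqref{eq:var} give
\begin{equation}\label{eq:exp}
\EE e^{\lambda M(s,t)}\le\exp\big\{C\lambda^2\omega(t-s)\,e^{|\lambda|(t-s)/\sigma_n}\big\},\qquad\lambda\in\RR .
\end{equation}

For $t-s\le1$, take $\lambda=\pm(t-s)^{-(3-\gamma_+)/2}$. We get $\|M(s,t)\|_{k'}\le C_{k'}(t-s)^{(3-\gamma_+)/2}$ for every $k'$. The $M(s,t)$ are the increments of a continuous process. By Kolmogorov's criterion, all moments of
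\[
\mathsf M_j=\sup_{t-j-1\le s\le t-j}|M(s,t-j)|
\]
are therefore bounded uniformly in $n$, $t$ and $j$.

For an integer $j\ge1$, take $s=t-j$ and $\lambda=\pm(k+2)j^{-1}\log(1+j)$. The exponent in \eqref{eq:exp} is at most
\[
C\,j^{1-\gamma_-}\log^2(1+j)\,(1+j)^{(k+2)/\sigma_n},
\]
which is bounded in $j$ and $n$ once $(k+2)/\sigma_n\le(\gamma_--1)/2$. Hence
\[
\EE\big(|M(t-j,t)|-j\big)_+^k\le C|\lambda|^{-k}e^{-|\lambda|j}\le Cj^{-2}.
\]
Also $\EE(\mathsf M_j-j)_+^k\le j^{-2}\,\EE\mathsf M_j^{k+2}\le Cj^{-2}$. For $s\in[t-j-1,t-j]$ and $j\ge0$,
\[
|M(s,t)|-2(t-s)\le\big(|M(t-j,t)|-j\big)+(\mathsf M_j-j).
\]
Summing the $k$th moments of the positive parts over $j$ completes the proof. $\Box$

\begin{thebibliography}{99}
\bibitem{Au} A. Autran. Singular tracking of fractional Brownian motion under proportional costs. arXiv:2611.01727, 2026.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
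\bibitem{Br} M. Brown. An $M/G/\infty$ estimation problem. \emph{Ann. Math. Statist.} 41, 1970.
\bibitem{BG} A. Budhiraja and A. P. Ghosh. Controlled stochastic networks in heavy traffic: convergence of value functions. \emph{Ann. Appl. Probab.} 22, 2012.
\bibitem{BPS} A. Budhiraja, V. Pipiras and X. Song. Admission control for multidimensional workload with heavy tails and fractional Ornstein-Uhlenbeck process. arXiv:1210.7781, 2012.
\bibitem{CY} H. Chen and D. D. Yao. \emph{Fundamentals of Queueing Networks}. Springer, 2001.
\bibitem{DS} P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26, 1998.
\bibitem{DW} N. G. Duffield and W. Whitt. Network design and control using on/off and multilevel source traffic models with heavy-tailed distributions. In \emph{Self-Similar Network Traffic and Performance Evaluation}. Wiley, 2000.
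\bibitem{DP} T. E. Duncan and B. Pasik-Duncan. Linear-quadratic fractional Gaussian control. \emph{SIAM J. Control Optim.} 51, 2013.
\bibitem{GRW} A. P. Ghosh, A. Roitershtein and A. Weerasinghe. Optimal control of a stochastic processing system driven by a fractional Brownian motion input. \emph{Adv. Appl. Probab.} 42, 2010. See also arXiv:0808.1299.
\bibitem{HLP} Z. Harchaoui, L. Liu and S. Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. \emph{Bernoulli} 30, 2024.
\bibitem{Ha} J. M. Harrison. Brownian models of queueing networks with heterogeneous customer populations. In \emph{Stochastic Differential Systems, Stochastic Control Theory and Applications}. Springer, 1988.
\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9, 1981.
\bibitem{HV} J. M. Harrison and J. A. Van Mieghem. Dynamic control of Brownian networks: state space collapse and equivalent workload formulations. \emph{Ann. Appl. Probab.} 7, 1997.
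\bibitem{KT} I. Kaj and M. S. Taqqu. Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach. In \emph{In and Out of Equilibrium 2}. Birkh\"auser, 2008.
\bibitem{KLV} M. L. Kleptsyna, A. Le Breton and M. Viot. On the infinite time horizon linear-quadratic regulator problem under a fractional Brownian perturbation. \emph{ESAIM Probab. Stat.} 9, 2005.
\bibitem{K} T. G. Kurtz. Limit theorems for workload input models. In \emph{Stochastic Networks: Theory and Applications}. Oxford University Press, 1996.
\bibitem{Ku} H. J. Kushner. \emph{Heavy Traffic Analysis of Controlled Queueing and Communication Networks}. Springer, 2001.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10, 1968.
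\bibitem{MRRS} T. Mikosch, S. Resnick, H. Rootz\'en and A. Stegeman. Is network traffic approximated by stable L\'evy motion or fractional Brownian motion? \emph{Ann. Appl. Probab.} 12, 2002.
\bibitem{PT} V. Pipiras and M. S. Taqqu. Deconvolution of fractional Brownian motion. \emph{J. Time Ser. Anal.} 23, 2002.
\bibitem{St} C. Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.
\end{thebibliography}

\end{document}
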